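\documentclass[11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}^2}
\newcommand{\SSS}{\mathcal{S}^2}
\newcommand{\n}{\mathbf{n}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\begin{frontmatter}

\title{Obliquely reflected backward equations: well-posedness in smooth convex domains and non-uniqueness at corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the backward stochastic variational inequality
$$
\left\{\begin{array}{l}
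-dY_t+H(t,Y_t)\,\partial I_{\overline D}(Y_t)\,dt\ni f(t,Y_t,Z_t)\,dt-Z_t\,dW_t,\quad t\in[0,T],\smallskip\\
Y_T=\xi\in\overline D .
\end{array}\right.
$$
When $D$ is a bounded convex domain of class $C^3$, we prove existence and uniqueness for every terminal value, without Markovian structure and without the exponential moment condition on $\xi$ needed so far. The proof rests on a deterministic fact: every oblique field on $\partial D$ is produced by a positive symmetric matrix that is a concave function of the state. At corners uniqueness can fail. It fails in a box, for a smooth symmetric $H$. For the reflected system of optimal switching with a fully coupled Lipschitz generator, it holds for two modes and fails for any larger number of modes.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Backward stochastic differential equations (BSDEs) with a Lipschitz generator were solved by Pardoux and Peng \cite{PP}, and constrained versions soon followed. El Karoui et al.\ \cite{EKPPQ} kept a scalar solution above an obstacle. Gegout-Petit and Pardoux \cite{GP} reflected a vector solution along the normal of a convex domain, and Pardoux and R\u{a}\c{s}canu \cite{PR} allowed a general subdifferential. In these works the reflection term is monotone, and this gives uniqueness for every Lipschitz generator.

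Monotonicity is lost when the reflection is oblique. Such equations were studied in an orthant by Ramasubramanian \cite{Ra}. Their best known instance is the system of optimal switching between $d$ modes,
\begin{equation}\label{switch}
\left\{\begin{array}{l}
Y^i_t=\xi^i+\displaystyle\int_t^Tf^i(s,Y_s,Z_s)\,ds+K^i_T-K^i_t-\int_t^TZ^i_s\,dW_s,\medskip\\
Y^i_t\ge\max\limits_{j\ne i}\,(Y^j_t-c_{ij}),\qquad
\displaystyle\int_0^T\big[Y^i_t-\max_{j\ne i}\,(Y^j_t-c_{ij})\big]dK^i_t=0 .
\end{array}\right.
\end{equation}
It was solved by Hu and Tang \cite{HT}, Hamad\`ene and Zhang \cite{HZ}, and Chassagneux, Elie and Kharroubi \cite{CEK}, always under the condition that $f^i$ depends on $z$ only through the row $z^i$. Without this condition, existence is known in a Markovian framework (De Angelis, Ferrari and Hamad\`ene \cite{DFH}, Chassagneux and Richou \cite{CR}). To our knowledge, the question of uniqueness has remained open.

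Another approach comes from forward equations. Building on Lions and Sznitman \cite{LS}, Gassous, R\u{a}\c{s}canu and Rotenstein \cite{GRR1} write the oblique direction as a positive symmetric matrix $H$ applied to a subgradient. They then measure the difference of two solutions in the moving metric given by $H^{-1}$, in which the reflection is monotone up to a quadratic error. For a forward equation, the It\^o terms created by the moving metric are removed by stopping. For the backward problem
\begin{equation}\label{bsvi}
-dY_t+H(t,Y_t)\,\partial\varphi(Y_t)\,dt\ni f(t,Y_t,Z_t)\,dt-Z_t\,dW_t,\qquad Y_T=\xi,
\end{equation}
they lead to a factor $\exp(C\int_0^T|Z_t|^2dt)$, which cannot be removed in this way and need not be integrable. The same authors \cite{GRR2} obtained a unique strong solution of (\ref{bsvi}) when $H$ depends only on time, and a weak solution in a Markovian setting when it depends on the state. The strongest non-Markovian result we know is that of Chassagneux and Richou \cite{CR}, for the indicator of a smooth convex domain. It requires the quadratic variation of $\E[\xi\,|\,\F_t]$ to have an exponential moment of sufficiently high order. Boundedness of $\xi$ gives only moments of low order.

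Our purpose is to decide whether these restrictions are needed. The main result, Theorem \ref{main}, removes the condition on $\xi$ in every bounded convex domain of class $C^3$. We use the metric of \cite{GRR1}, and exploit the fact that the direction of reflection is far from determining $H$. We show that $H$ can always be chosen \emph{concave} in the state. The squared distance between two solutions is then a convex function of the pair, so the troublesome It\^o terms have the favourable sign. The joint convexity of $(H,v)\mapsto\langle H^{-1}v,v\rangle$ behind this is classical \cite{LR}. Convex functions of two points were used in a similar way for martingales on manifolds by Kendall \cite{Ke} and Darling \cite{Da}.

At corners the answer is different. Theorem \ref{box} shows that uniqueness for (\ref{bsvi}) fails in a box, with $H$ smooth, symmetric and positive. Theorems \ref{two} and \ref{three} settle the uniqueness question for (\ref{switch}): it holds for all Lipschitz generators if $d=2$, and for $d\ge3$ it fails already for an affine generator. We do not treat unbounded smooth domains, nor non-Markovian existence for (\ref{switch}) when $d\ge3$.

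Section 2 is deterministic and constructs the concave matrix. Section 3 contains the existence and uniqueness theorem and the example in a box. Section 4 deals with optimal switching. The auxiliary estimates are collected in the Annex.

\section{Concave matrices for oblique reflection}

\subsection{Notations. Hypotheses}

Fix $T>0$. We assume that
\begin{equation}\label{H1}
\left\{\begin{array}{rl}
(i)&D\subset\R^d\text{ is open, bounded and convex, and }\partial D\text{ is of class }C^3,\smallskip\\
(ii)&\gamma\in C^{1,2}([0,T]\times\R^d;\R^d)\text{ and }\langle\gamma,\n\rangle=1\text{ on }[0,T]\times\partial D,
\end{array}\right.
\end{equation}
where $\n$ is the inward unit normal. Since $\n$ is of class $C^2$, any $C^{1,2}$ field with $\langle\gamma,\n\rangle>0$ can be normalized in this way.

We write $\pi$ for the projection on $\overline D$, $D_r=\{y:\dist(y,D)\le r\}$, and $\partial_z$ for the derivative in $y$ along a vector $z$. We set
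$$\lambda(y)=R^2-|y|^2,$$
with $R$ so large that $\lambda\ge1$ on $\overline D$. The letters $c,C$ denote positive constants that may change from line to line.

\begin{lemma}\label{sigma}
There is a concave $C^3$ function $\sigma$ on a convex neighbourhood of $\overline D$ such that $\sigma=0$ and $\nabla\sigma=\n$ on $\partial D$, while in $D$ we have $\sigma>0$ and $\nabla^2\sigma$ is negative definite.
\end{lemma}

\begin{proof}
The signed distance $\inf_{x\in\partial D}\langle\n(x),y-x\rangle$ is concave on $\R^d$ and of class $C^3$ near $\partial D$. Compose it with a smooth concave nondecreasing function that is the identity near $0$ and is constant beyond a small positive level. We obtain a concave function $\rho$, of class $C^3$ near $\overline D$ and positive in $D$, with $\rho=0$ and $\nabla\rho=\n$ on $\partial D$.

On $\{a+b>0\}$ the function $ab/(a+b)=b-b^2/(a+b)$ is concave, with partial derivatives $b^2/(a+b)^2$ and $a^2/(a+b)^2$. Therefore $\sigma=\rho\lambda/(\rho+\lambda)$ satisfies
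$$\partial_z^2\sigma\le-2|z|^2\rho^2/(\rho+\lambda)^2$$
near $\overline D$, and it has the required properties.
\end{proof}

\subsection{A concave symmetrizer}

\begin{theorem}\label{sym}
Under (\ref{H1}) there are $r_0,c>0$ and a symmetric matrix function $H$, of class $C^{1,2}$ on $[0,T]\times D_{r_0}$, such that
$$
\begin{array}{rll}
(a)&H\n=\lambda\gamma&\text{on }[0,T]\times\partial D,\smallskip\\
(b)&H\ge cI&\text{on }[0,T]\times D_{r_0},\smallskip\\
(c)&\partial_z^2H\le-c|z|^2I&\text{on }[0,T]\times D_{r_0},\text{ for all }z\in\R^d.
\end{array}
$$
\end{theorem}

\begin{proof}
\emph{Step 1. Definition of $H$.} Near $\partial D$ put $\nu=\nabla\sigma/|\nabla\sigma|$ and $\tau=\gamma/\langle\gamma,\nu\rangle-\nu$. Then $\langle\tau,\nu\rangle\equiv0$, and $\gamma=\nu+\tau$ on $\partial D$. Take a smooth cut-off $\chi$, equal to $1$ near $\partial D$ and supported where $\nu$ and $\tau$ are defined. Set
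$$
G=\chi\lambda\big[\nu\otimes\nu+\nu\otimes\tau+\tau\otimes\nu+M(I-\nu\otimes\nu)\big],\qquad H=G+M'\sigma I .
$$
Property $(a)$ holds for all $M$ and $M'$. We fix $M$ larger than $|\tau|^2$ and $|\partial_z^2(\lambda\tau)|^2$, for all $(t,y)\in[0,T]\times\partial D$ and $|z|=1$.

To choose $M'$ we use twice the following consequence of compactness. If $a,b$ are continuous on a compact set, $b\ge0$, and $a>0$ on $\{b=0\}$, then $a+M'b>0$ for all large $M'$. Our compact set consists of the points $(t,y,z,w)$ with $t\in[0,T]$, $y\in\overline D$ and $|z|=|w|=1$. For $y\in\partial D$ we write $w=w_0\nu+w'$, with $w'\perp\nu$.

\emph{Step 2. Positivity.} Take $a=\langle Gw,w\rangle$ and $b=\sigma$. If $b=0$, then $y\in\partial D$ and
$$a=\lambda\big(w_0^2+2w_0\langle\tau,w'\rangle+M|w'|^2\big)>0 .$$

\emph{Step 3. Concavity.} Take $a=-\langle\partial_z^2G\,w,w\rangle$ and $b=-\partial_z^2\sigma$, and suppose that $b=0$. Then $y\in\partial D$, by Lemma \ref{sigma}. Since $\nabla^2\sigma(y)$ is semidefinite, $\partial_z\nabla\sigma(y)=0$. The $C^1$ function $\partial_z^2\sigma$ is nonpositive in a full neighbourhood of $y$ and vanishes at $y$, so $\partial_z^2\nabla\sigma(y)=0$ as well. It follows that
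$$\partial_z\nu(y)=\partial_z^2\nu(y)=0 .$$
Differentiating $\langle\lambda\tau,\nu\rangle\equiv0$ twice, we see that $\partial_z^2(\lambda\tau)\perp\nu$ at $y$. As $\partial_z^2\lambda=-2$,
$$
a=2w_0^2+2M|w'|^2-2w_0\langle\partial_z^2(\lambda\tau),w'\rangle\ge w_0^2+M|w'|^2>0 .
$$
For large $M'$, properties $(b)$ and $(c)$ thus hold on $[0,T]\times\overline D$. By continuity they hold on $[0,T]\times D_{r_0}$ for a small $r_0$, after decreasing $c$.
\end{proof}

With this matrix we define, for $y,y'\in D_{r_0}$,
$$
A=H^{-1}(t,y),\qquad v=y-y',\qquad \Phi(t,y,y')=\langle Av,v\rangle .
$$
Directly from the definition,
\begin{equation}\label{phi0}
\begin{array}{c}
c|v|^2\le\Phi\le C|v|^2,\qquad|\partial_t\Phi|\le C|v|^2,\smallskip\\
|\nabla_y\Phi-2Av|\le C|v|^2,\qquad\nabla_{y'}\Phi=-2Av .
\end{array}
\end{equation}

\begin{proposition}\label{phi}
$(i)$ The second derivative $\Phi''$ of $\Phi$ in $(y,y')$, along the direction $(z,z')$, satisfies
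$$\Phi''\ge c\,|z-z'|^2+c\,(|z|^2+|z'|^2)\,|v|^2 .$$
$(ii)$ Let $0\le r\le r_0$ and $y,y'\in D_r$. Then
$$
\begin{array}{ll}
\langle\nabla_y\Phi,\gamma(t,\pi y)\rangle\le C(|v|^2+r)&\text{if }y\notin D,\smallskip\\
\langle\nabla_{y'}\Phi,\gamma(t,\pi y')\rangle\le C(|v|^2+r)&\text{if }y'\notin D .
\end{array}
$$
\end{proposition}

\begin{proof}
$(i)$ We have $\partial_zA=-A(\partial_zH)A$ and $\partial_z^2A=2A(\partial_zH)A(\partial_zH)A-A(\partial_z^2H)A$. With $u=z-z'-(\partial_zH)Av$, this gives
$$
\Phi''=2\langle Au,u\rangle-\langle(\partial_z^2H)Av,Av\rangle\ge c\,(|u|^2+|z|^2|v|^2).
$$
Now $|z-z'|^2\le2|u|^2+C|z|^2|v|^2$. Since $v$ is bounded, we also have $|z'|^2|v|^2\le2|z|^2|v|^2+C|z-z'|^2$, and $(i)$ follows.

$(ii)$ Let $y\notin D$ and $x=\pi y\in\partial D$. By Theorem \ref{sym}$(a)$,
$$\langle Av,\gamma(t,x)\rangle=\lambda(x)^{-1}\langle v,\n(x)\rangle+O(r).$$
Convexity gives $\langle x-\pi y',\n(x)\rangle\le0$, hence $\langle v,\n(x)\rangle\le2r$. The first inequality now follows from (\ref{phi0}). For the second we argue in the same way with $x=\pi y'$, using $A=H^{-1}(t,x)+O(|v|+r)$.
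\end{proof}

\section{Backward equations with oblique subgradients}

\subsection{Notations. Hypotheses}

Let $W$ be a Brownian motion in $\R^q$, $q\ge1$, with augmented natural filtration $(\F_t)$, and let $\E_t=\E[\,\cdot\,|\,\F_t]$. We denote by $\HH$ the progressive processes with $\E\int_0^T|Z_t|^2dt<\infty$, and by $\SSS$ the continuous adapted processes with $\E\sup_t|Y_t|^2<\infty$.

The generator $f:\Omega\times[0,T]\times\R^d\times\R^{d\times q}\to\R^d$ is always progressively measurable. In this section we assume that
\begin{equation}\label{H2}
\left\{\begin{array}{rl}
(i)&\xi\text{ is }\F_T\text{-measurable, with values in }\overline D,\smallskip\\
(ii)&|f(t,y,z)-f(t,y',z')|\le L(|y-y'|+|z-z'|),\smallskip\\
(iii)&|f(t,0,0)|\le\alpha_t,\text{ with }\E\exp\big(p\int_0^T\alpha_t\,dt\big)<\infty\text{ for all }p>0,
\end{array}\right.
\end{equation}
where $L$ is a constant and $\alpha$ is progressive. In particular, $(iii)$ holds when $f(\cdot,0,0)$ is bounded.

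\begin{definition}\label{def}
A solution with data $(\xi,f)$ is a triple $(Y,Z,\ell)$ with the following properties. The process $Y$ is continuous and adapted with values in $\overline D$, and $Z\in\HH$. The process $\ell$ is continuous, adapted and nondecreasing, with $\ell_0=0$ and $\int_0^T\1_D(Y_t)\,d\ell_t=0$. Finally, for $0\le t\le T$,
\begin{equation}\label{rbsde}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds+\int_t^T\gamma(s,Y_s)\,d\ell_s-\int_t^TZ_s\,dW_s .
\end{equation}
\end{definition}

By Lemma \ref{density} in the Annex, every solution has $d\ell_t=k_t\,dt$ with
\begin{equation}\label{kbound}
0\le k_t\le|f(t,Y_t,Z_t)| .
\end{equation}

\begin{remark}
Consider (\ref{bsvi}) with $\varphi=I_{\overline D}$, the convex indicator of $\overline D$, and with any $C^{1,2}$ matrix $H$ such that $\langle H\n,\n\rangle>0$ on $\partial D$. This is equation (\ref{rbsde}) for $\gamma=H\n/\langle H\n,\n\rangle$. The given matrix need not be symmetric or concave, because the proofs use the matrix of Theorem \ref{sym} in its place.
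\end{remark}

\subsection{Existence and uniqueness}

\begin{theorem}\label{main}
Under (\ref{H1}) and (\ref{H2}), equation (\ref{rbsde}) has exactly one solution.

Moreover, let $(Y',Z',\ell')$ be the solution for other data $(\xi',f')$ that satisfy (\ref{H2}) with the same $L$ and $\alpha$. Put $\delta_t=|f-f'|(t,Y'_t,Z'_t)$. Then
\begin{equation}\label{stab}
\sup_t\E|Y_t-Y'_t|^2+\E\int_0^T|Z_t-Z'_t|^2dt\le C\,\E\Big[\Gamma_T\Big(|\xi-\xi'|^2+\int_0^T\delta_t\wedge\delta_t^2\,dt\Big)\Big],
\end{equation}
where $\Gamma_t=\exp\big(\beta\int_0^t(1+\alpha_s)\,ds\big)$, and $\beta,C$ depend only on $D,\gamma,T,L$.
\end{theorem}

\begin{proof}
We write $\Delta Y=Y-Y'$, and similarly for other pairs.

\emph{Step 1. Stability and uniqueness.} Take two solutions as in the statement. We apply Lemma \ref{ito} with $r=0$, $F=f(\cdot,Y,Z)$ and $F'=f'(\cdot,Y',Z')$. By (\ref{H2}) and (\ref{kbound}),
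$$
|\Delta F|\le L(|\Delta Y|+|\Delta Z|)+\delta,\qquad 1+|F|+k+k'\le C(1+\alpha+|Z|+|Z'|).
$$
By Young's inequality, the term $C(|Z|+|Z'|)|\Delta Y|^2$ is absorbed by the positive term $c(|Z|^2+|Z'|^2)|\Delta Y|^2$ of (\ref{itoineq}), at the cost of a multiple of $|\Delta Y|^2$. Since $\Delta Y$ is bounded, $|\Delta Y|\delta\le|\Delta Y|^2+C(\delta\wedge\delta^2)$. So for $\beta$ large enough, $\Phi_t=\Phi(t,Y_t,Y'_t)$ satisfies
$$
d\Phi_t\ge\big[c|\Delta Z_t|^2-\beta(1+\alpha_t)\Phi_t-C(\delta_t\wedge\delta_t^2)\big]dt+dN_t ,
$$
and therefore
$$
d(\Gamma_t\Phi_t)\ge\Gamma_t\big[c|\Delta Z_t|^2-C(\delta_t\wedge\delta_t^2)\big]dt+\Gamma_t\,dN_t .
$$
The last term is a martingale, because
$$\E\Big(\int_0^T\Gamma_t^2\,d\langle N\rangle_t\Big)^{1/2}\le C\|\Gamma_T\|_{L^2}\big(\|Z\|_{\HH}+\|Z'\|_{\HH}\big)<\infty .$$
Integrating over $[t,T]$ and taking expectations, we obtain (\ref{stab}). For equal data this gives $(Y,Z)=(Y',Z')$, and then $\ell=\ell'$ by (\ref{rbsde}).

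\emph{Step 2. Existence when $|f|\le m$.} For $0<\varepsilon\le r_0/m$ set $k_\varepsilon(y)=\min\{\dist(y,D)/\varepsilon,\,m\}$. The penalized equation
$$
Y^\varepsilon_t=\xi+\int_t^T\big[f(s,Y^\varepsilon_s,Z^\varepsilon_s)+k_\varepsilon(Y^\varepsilon_s)\,\gamma(s,\pi Y^\varepsilon_s)\big]ds-\int_t^TZ^\varepsilon_s\,dW_s
$$
has a bounded Lipschitz generator. By \cite{PP} it has a unique solution in $\SSS\times\HH$, and $Y^\varepsilon$ is bounded.

The function $\psi(y)=[(\dist(y,D)-m\varepsilon)^+]^2$ is convex and of class $C^1$. Where $\psi>0$, its gradient is a positive multiple of $-\n(\pi y)$, and
$$\langle\n(\pi y),\,f+k_\varepsilon(y)\gamma(t,\pi y)\rangle\ge-m+m=0 .$$
Hence $\psi(Y^\varepsilon)$ is a nonnegative submartingale that vanishes at $T$. It is therefore zero, which means that $Y^\varepsilon_t\in D_{m\varepsilon}$ for all $t$.

Now apply Lemma \ref{ito} to $Y^\varepsilon$ and $Y^{\varepsilon'}$, with $r=m(\varepsilon\vee\varepsilon')$. Here $|F|,k,k'\le m$, so
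$$
d\Phi_t\ge\big[c|\Delta Z_t|^2-C_m\Phi_t-C_m(\varepsilon+\varepsilon')\big]dt+dN_t,\qquad\Phi_T=0 .
$$
Gronwall's lemma gives
$$\sup_t\E|\Delta Y_t|^2+\|\Delta Z\|_{\HH}^2\le C_m(\varepsilon+\varepsilon').$$
The processes $k_\varepsilon(Y^\varepsilon)$ are bounded by $m$, so Lemma \ref{closure} provides a solution.

\emph{Step 3. The general case.} Let $f_m$ be the composition of $f$ with the projection on the closed ball of radius $m$ centred at $0$. It satisfies (\ref{H2}) with the same $L$ and $\alpha$. Let $(Y^m,Z^m,k^m)$ be the solution given by Step 2. It\^o's formula for $|Y^m|^2$ and (\ref{kbound}) give
$$\E\int_0^T|Z^m_t|^2dt\le C+C\,\E\int_0^T(\alpha_t+|Z^m_t|)\,dt ,$$
so $(Z^m)$ is bounded in $\HH$.

For $m'\ge m$ we use (\ref{stab}) with the generators $f_m$ and $f_{m'}$. We have $|f(t,Y^{m'}_t,Z^{m'}_t)|\le\alpha_t+\theta_t$, where $\theta_t=C(1+|Z^{m'}_t|)$. Consequently
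$$
\delta_t\le2\alpha_t\1_{\{\alpha_t>m/2\}}+2\theta_t\1_{\{\theta_t>m/2\}} .
$$
The contribution of the first term to (\ref{stab}) tends to zero by dominated convergence. For the second, let $\Lambda\le T$ be the Lebesgue measure of $\{t:\theta_t>m/2\}$. Then $\E\Lambda\le Cm^{-2}$, and H\"older's inequality gives
$$
\E\Big[\Gamma_T\int_0^T\theta_t\1_{\{\theta_t>m/2\}}dt\Big]\le\|\Gamma_T\|_{L^4}\,\|\theta\|_{\HH}\,(\E\Lambda^2)^{1/4}\le Cm^{-1/2},
$$
uniformly in $m'$.

Thus $(Y^m,Z^m)$ is a Cauchy sequence in the sense of Lemma \ref{closure}. If $(Y,Z)$ is its limit, then $f_m(\cdot,Y^m,Z^m)\to f(\cdot,Y,Z)$ in $L^1(d\PP\otimes dt)$. By (\ref{kbound}), the sequence $(k^m)$ is uniformly integrable, and Lemma \ref{closure} completes the proof.
\end{proof}

\subsection{Non-uniqueness in a box}

The smoothness of the boundary cannot be dropped. Let $D=(0,1)^2\times(-1,1)$, let $e_1,e_2,e_3$ be the standard basis, and set
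$$
H(y)=\begin{pmatrix}2\cdot24^{2y_3}&1&0\\1&2\cdot24^{-2y_3}&0\\0&0&1\end{pmatrix}.
$$
This matrix is smooth, symmetric and uniformly positive on $\overline D$.

The example combines two known mechanisms. One is the amplification produced by alternating between two faces, as for the deterministic Skorohod problem \cite{BE}. The other is a bounded martingale that repeats an amplifying step a geometric number of times, as for linear BSDEs with BMO coefficients \cite{JZ}.

\begin{theorem}\label{box}
For every $T>0$ there are $\xi\in\overline D$ and a bounded progressive process $f$ such that the equation
$$
Y_t+\int_t^TH(Y_s)U_s\,ds=\xi+\int_t^Tf_s\,ds-\int_t^TZ_s\,dW_s,\qquad U_t\in\partial I_{\overline D}(Y_t),
$$
has a continuum of solutions with $Y$ and $U$ bounded and $Z\in\HH$. These solutions have pairwise different values $Y_0$.
\end{theorem}

\begin{proof}
\emph{Step 1. The data.} Let $h_0=\min\{T/4,1/12\}$, $h_n=2^{-n}h_0$, and
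$$t_0=T-4h_0,\qquad s_n=t_n+h_n,\qquad t_{n+1}=s_n+h_n .$$
Then $t_n\uparrow T$. Let $A_n$ be an event of probability $1/3$ determined by $W_{t_{n+1}}-W_{s_n}$. Put $S_0=\Omega$ and $S_{n+1}=S_n\cap A_n$, so that $S_n\in\F_{t_n}$.

Define $\xi=(0,0,\xi^3)$, with $\xi^3=(-1)^{n+1}$ on $S_n\setminus S_{n+1}$, and let $Y^3_t=\E_t\,\xi^3$. Summing a geometric series, we find
$$Y^3_t=(-1)^{n+1}/2\qquad\text{on }S_n,\text{ for }t\in[t_n,s_n].$$
Let $e^{(n)}=e_1$ for even $n$ and $e^{(n)}=e_2$ for odd $n$. Then
\begin{equation}\label{dir}
12\,H(y)\,e^{(n)}=e^{(n)}+12\,e^{(n+1)}\qquad\text{when }y_3=(-1)^{n+1}/2 .
\end{equation}
We take $f_t=-\1_{S_n}e^{(n)}$ on $[t_n,s_n)$, and $f_t=0$ at all other times.

\emph{Step 2. The solutions.} Choose any $\theta_0\in[0,1]$, and set $\theta_{n+1}=1-\theta_n/2\in[0,1]$ and $a_n=\theta_nh_n$. Then
\begin{equation}\label{rec}
a_n=4\,(h_{n+1}-a_{n+1}).
\end{equation}
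We define $Y=V+Y^3e_3$ as follows. For $t\in[t_n,s_n]$ and $r=s_n-t$, put
$$
V_t=\1_{S_n}\big[(a_n-r)^+e^{(n)}+12\,(r-a_n)^+e^{(n+1)}\big],\qquad
U_t=-12\,\1_{S_n}\1_{\{r>a_n\}}e^{(n)} .
$$
When $U_t\ne0$ we have $\langle Y_t,e^{(n)}\rangle=0$, so $U_t$ belongs to the outward normal cone. By (\ref{dir}), $dV_t/dr=f_t-H(Y_t)U_t$, which is the equation on this interval with $Z=0$.

On $(s_n,t_{n+1})$ put $U=0$ and $V_t=\E_tV_{t_{n+1}}$. At time $s_n$ this martingale equals $4(h_{n+1}-a_{n+1})\1_{S_n}e^{(n)}$, so the two definitions match by (\ref{rec}). On $[0,t_0)$ keep $Y$ constant and $U=0$.

On $[t_n,t_{n+1}]$ the two coordinates of $V$ lie in $[0,12h_n]$. Hence $Y_t\in\overline D$ and $Y_t\to\xi$ as $t\uparrow T$. The martingale part of $Y$ is bounded, so it is represented by some $Z\in\HH$. Finally, $Y_0=(0,\,12h_0(1-\theta_0),\,-1/2)$.
\end{proof}

\section{The reflected system of optimal switching}

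\subsection{Notations. Hypotheses}

We now consider (\ref{switch}), with $d\ge2$ and constant costs satisfying
\begin{equation}\label{costs}
c_{ii}=0,\qquad c_{ij}+c_{jl}>c_{il}\quad\text{whenever }j\notin\{i,l\}.
\end{equation}
The terminal value belongs to $L^2(\F_T)$ and satisfies the constraints. The generator is Lipschitz in $(y,z)$, as in (\ref{H2})$(ii)$, and $f(\cdot,0,0)\in\HH$. A solution is a triple $(Y,Z,K)\in\SSS\times\HH\times\SSS$ satisfying (\ref{switch}), with each $K^i$ nondecreasing and $K_0=0$.

\begin{remark}
For $d=2$ the domain is a strip. For $d\ge3$ the faces $\{y^1=y^2-c_{12}\}$ and $\{y^1=y^3-c_{13}\}$ meet. Their normals $e_1-e_2$ and $e_1-e_3$ are independent, yet both faces reflect along $e_1$. No continuous invertible matrix can therefore send the normals to the directions of reflection. Theorem \ref{three} is built at this corner.
\end{remark}

\subsection{Uniqueness and non-uniqueness}

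For two modes we use an $L^1$ estimate of the reflection term, of the type introduced by Brezis and Strauss \cite{BS}.

\begin{theorem}\label{two}
If $d=2$, the system (\ref{switch}) has exactly one solution.
\end{theorem}

\begin{proof}
\emph{Step 1. A frozen generator.} Replace $f$ by a process $g\in\HH$, and let $G=g^1-g^2$. The system says that $S=Y^1-Y^2$ solves
$$dS_t=-G_t\,dt-dK^1_t+dK^2_t+(Z^1_t-Z^2_t)\,dW_t,\qquad S_T=\xi^1-\xi^2,$$
with reflection at the two ends of $[-c_{12},c_{21}]$. This scalar equation has a unique solution \cite{CK,GP}. The rest of the solution is then determined by
$$Y^i_t=\E_t\Big[\xi^i+\int_t^Tg^i_s\,ds+K^i_T-K^i_t\Big].$$
Applying Lemma \ref{tanaka}$(i)$ to $S+c_{12}$ and to $c_{21}-S$, we get $dK^i=k^i\,dt$ with $0\le k^i\le|G|$. Put $\kappa=k^1-k^2$. Then $k^1=\kappa^+$ and $k^2=\kappa^-$.

\emph{Step 2. Dependence on $g$.} Take two processes $g,g'$. The reflection conditions give $\Delta S\,\Delta\kappa\le0$. Let $\eta=\sgn\Delta S$ where $\Delta S\ne0$, and $\eta=-\sgn\Delta\kappa$ elsewhere. Then $-\eta\,\Delta\kappa=|\Delta\kappa|$, and Lemma \ref{tanaka}$(ii)$ gives
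$$d|\Delta S_t|\ge\big(|\Delta\kappa_t|-|\Delta G_t|\big)\,dt+dN_t,$$
with $N$ a martingale. Since $\Delta S_T=0$,
$$\E_t\int_t^T|\Delta\kappa_s|\,ds\le\E_t\int_t^T|\Delta G_s|\,ds .$$
Let $a=\int_{T-h}^T|\Delta\kappa_t|\,dt$ and $b=\int_{T-h}^T|\Delta G_t|\,dt$, both of which are in $L^2$. As in the Garsia--Neveu lemma,
$$
\E a^2=2\,\E\int_{T-h}^T|\Delta\kappa_t|\,\Big(\E_t\int_t^T|\Delta\kappa_s|\,ds\Big)dt\le2\,\E[ab],
$$
so $\|a\|_{L^2}\le2\|b\|_{L^2}$. Now $|\Delta k^i|\le|\Delta\kappa|$ and $\Delta Y^i_t=\E_t\int_t^T(\Delta g^i_s+\Delta k^i_s)\,ds$. By Doob's inequality and the It\^o isometry, on $[T-h,T]$,
$$\|\Delta Y\|_{\SSS}+\|\Delta Z\|_{\HH}\le C\sqrt h\,\|\Delta g\|_{\HH},$$
with an absolute constant $C$.

\emph{Step 3. Fixed point.} For $h$ small, depending only on $L$, the map $g\mapsto f(\cdot,Y,Z)$ is a contraction of $\HH$ on $[T-h,T]$. Its fixed points correspond exactly to the solutions on that interval. Repeating the argument finitely many times covers $[0,T]$.
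\end{proof}

With three modes, the first one can follow the second or the third according to the sign of a Brownian increment. Over a time $h$, a gap $y$ between the second and third modes then contributes a term of order $y/\sqrt h$ to $Z^1$. A generator that depends on $z^1$ feeds this back into the gap, which is multiplied by a factor $1+c\sqrt h$. Infinitely many such steps fit into a finite time and give an infinite amplification.

\begin{theorem}\label{three}
Let $d\ge3$ and $T>0$, and let the costs satisfy (\ref{costs}). There are a deterministic terminal value $\xi$ and a bounded progressive process $g$ with the following property. For the generator
$$f(t,y,z)=g_t-z^{1,1}e_3,$$
where $z^{1,1}$ is the first entry of the row $z^1$, the system (\ref{switch}) has a continuum of solutions with $Y$ and $K$ bounded. These solutions have pairwise different values $Y_0$.
\end{theorem}

\begin{proof}
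\emph{Step 1. The data.} Let $\xi^i=c_{1i}$ for $i\le3$, and $\xi^i=c_{1i}-\epsilon$ for $i\ge4$. By (\ref{costs}), for small $\epsilon>0$ there is $\epsilon_0>0$ such that
$$\xi^i-\xi^j+c_{ij}\ge\epsilon_0\qquad\text{for all }i\ne j\text{ with }(i,j)\notin\{(1,2),(1,3)\}.$$
We look for $Y=\xi+V$, with $V^i=0$ for $i\ge4$ and $K^i=0$ for $i\ge2$. As long as $|V^i|<\epsilon_0/2$ for all $i$, the constraints reduce to $V^1\ge\max\{V^2,V^3\}$.

For $n\ge0$ let $h_n=\mu\,(n+n_0)^{-3/2}$, with $\mu$ chosen so that $2\sum_nh_n=T$. Then $h_0\le T/(4n_0)$, and we fix $n_0$ so that $h_0<\min\{1,\epsilon_0/4\}$. Write $B=W^1$ and set
$$
t_0=0,\qquad s_n=t_n+h_n,\qquad t_{n+1}=s_n+h_n,
$$
$$
\eta_n=\sgn(B_{s_n}-B_{t_n}),\qquad a_n=\sqrt{h_n/2\pi},\qquad b_n=\frac{a_n}{1+a_n}.
$$
Both $a_n$ and $b_n$ are at most $1/2$. We define
$$
g_t=0\ \text{ on }[t_n,s_n),\qquad g_t=-2e_1+\eta_ne_2+b_ne_3\ \text{ on }[s_n,t_{n+1}).
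$$

\emph{Step 2. A free parameter.} For $\theta\in\R$ put
$$
y_n=\theta\prod_{j<n}(1+a_j)^{-1},\qquad x_n=y_{n+1}+b_nh_n,\qquad u_n=\frac{h_n+x_n}2 .
$$
The sum $\sum_{j\le n}a_j$ grows like a multiple of $n^{1/4}$, so the product decays faster than any power of $n$. Hence, for all sufficiently small $|\theta|$, we have $|y_{n+1}|\le h_n/2$ for every $n$. For such $\theta$,
\begin{equation}\label{xn}
|x_n|\le h_n,\qquad0\le u_n\le h_n,\qquad x_n-(h_n-x_n)a_n=(1+a_n)y_{n+1}=y_n .
\end{equation}
We construct one solution for each of these values of $\theta$.

\emph{Step 3. The interval $[t_n,s_n]$.} Let $p_s$ be the centred Gaussian density of variance $s$, and put
$$
P_t=\PP(\eta_n=1\,|\,\F_t),\qquad\zeta_t=p_{s_n-t}(B_t-B_{t_n}),\qquad Q_t=(s_n-t)\,\zeta_t .
$$
It\^o's formula gives
$$dP_t=\zeta_t\,dB_t,\qquad dQ_t=-\zeta_t\,dt-(B_t-B_{t_n})\,\zeta_t\,dB_t .$$
The last integrand is bounded by $1$, and $\E\int_{t_n}^{s_n}\zeta_t^2\,dt=1/4$. Moreover $0\le Q_t\le a_n=Q_{t_n}$, and $Q_t\to0$ as $t\uparrow s_n$. Define
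$$
V^1_t=x_n+(h_n-x_n)P_t,\qquad V^2_t=h_n(2P_t-1),\qquad V^3_t=x_n-(h_n-x_n)Q_t .
$$
Then $V^1$ and $V^2$ are martingales, $Z^{1,1}=(h_n-x_n)\zeta$, and the drift of $V^3$ is $Z^{1,1}dt=-f^3dt$. So the equations hold with $dK=0$. The constraints hold as well, since
\begin{equation}\label{obst}
V^1-V^2=(h_n+x_n)(1-P)\ge0,\qquad V^1-V^3=(h_n-x_n)(P+Q)\ge0 .
\end{equation}
By (\ref{xn}), the values of $(V^1,V^2,V^3)$ at the endpoints are
\begin{equation}\label{ends}
(u_n,\,0,\,y_n)\ \text{ at }t_n,\qquad\big(\max\{\eta_nh_n,x_n\},\ \eta_nh_n,\ x_n\big)\ \text{ at }s_n .
\end{equation}

\emph{Step 4. The interval $[s_n,t_{n+1}]$.} With $r=t_{n+1}-t$, define $Z=0$ and
$$
V^2_t=\eta_nr,\qquad V^3_t=y_{n+1}+b_nr,\qquad O_t=\max\{V^2_t,V^3_t\},
$$
$$
V^1_t=\max\{O_t,\ u_{n+1}-2r\},\qquad dK^1_t=2\,dt-dV^1_t .
$$
All these quantities are $\F_{s_n}$-measurable, and they satisfy the equations. The function $O$ is $1$-Lipschitz, so $0\le dK^1\le3\,dt$. On the open set $\{V^1>O\}$ we have $dV^1=2\,dt$, so $K^1$ increases only when $V^1=O$.

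It remains to compare the endpoint values with (\ref{ends}). They clearly agree for $V^2$ and $V^3$. At $t_{n+1}$ we have $u_{n+1}\ge\max\{0,y_{n+1}\}$, by (\ref{obst}) on the next interval, so $V^1_{t_{n+1}}=u_{n+1}$. At $s_n$ we have $u_{n+1}-2h_n\le-h_n\le O_{s_n}$, so $V^1_{s_n}=\max\{\eta_nh_n,x_n\}$.

\emph{Step 5. Conclusion.} The process $V$ is continuous and adapted on $[0,T)$, and $|V^i_t|\le2h_n<\epsilon_0/2$ on $[t_n,t_{n+1}]$. Thus all the constraints hold, and $V_t\to0$ as $t\uparrow T$. Furthermore $K^1_T\le3T$ and
$$\E\int_0^T|Z_t|^2dt\le C\sum_nh_n^2<\infty .$$
Letting $n\to\infty$ in the equation on $[t,t_n]$, we see that $(\xi+V,Z,K)$ solves (\ref{switch}). The data do not depend on $\theta$, whereas $Y^3_0=c_{13}+\theta$.
\end{proof}

\section{Annex}

This section proves the four lemmas used above.

\subsection{Two consequences of Tanaka's formula}

\begin{lemma}\label{tanaka}
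Let $X$ be a continuous real semimartingale with finite variation part $J$.

$(i)$ If $X\ge0$, then $\1_{\{X=0\}}\,dJ\ge0$.

$(ii)$ If $\eta$ is progressive, $|\eta|\le1$ and $\eta X=|X|$, then $|X|-\int\eta\,dX$ is nondecreasing.
\end{lemma}

\begin{proof}
Tanaka's formula \cite[Chapter VI]{RY} reads
$$dX^+=\1_{\{X>0\}}dX+\tfrac12\,dL^+,\qquad dX^-=-\1_{\{X<0\}}dX+\tfrac12\,dL^-,$$
with $L^\pm$ nondecreasing. The martingale part of $X$ does not charge $\{X=0\}$. Subtracting the two identities therefore gives
$$\1_{\{X=0\}}dX=\1_{\{X=0\}}dJ=\tfrac12(dL^+-dL^-).$$
If $X\ge0$, then $L^-=0$, which proves $(i)$. Adding the two identities gives
$$d|X|-\eta\,dX=\tfrac12(dL^++dL^-)-\tfrac12\eta\,(dL^+-dL^-)\ge0,$$
which proves $(ii)$.
\end{proof}

\subsection{A priori estimates}

\begin{lemma}\label{density}
Every solution in the sense of Definition \ref{def} satisfies $d\ell_t\le|f(t,Y_t,Z_t)|\,dt$.
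\end{lemma}

\begin{proof}
Apply Lemma \ref{tanaka}$(i)$ to $X=\sigma(Y)\ge0$. The set $\{X=0\}=\{Y\in\partial D\}$ carries $d\ell$, and on it $\nabla\sigma=\n$ and $\langle\n,\gamma\rangle=1$. The second order term in It\^o's formula is nonpositive, because $\sigma$ is concave. Hence
$$0\le-\1_{\{Y_t\in\partial D\}}\langle\n(Y_t),f(t,Y_t,Z_t)\rangle\,dt-d\ell_t .\qedhere$$
\end{proof}

For $0\le r\le r_0$, we call a progressive quadruple $(Y,Z,F,k)$ an \emph{$r$-solution} if $Y$ is continuous with values in $D_r$, $Z\in\HH$, $F$ and $k$ belong to $L^1(d\PP\otimes dt)$, $k\ge0$ vanishes on $\{Y\in D\}$, and
$$dY_t=-\big[F_t+k_t\,\gamma(t,\pi Y_t)\big]dt+Z_t\,dW_t .$$

\begin{lemma}\label{ito}
For two $r$-solutions, the process $\Phi_t=\Phi(t,Y_t,Y'_t)$ satisfies
\begin{equation}\label{itoineq}
\begin{array}{l}
d\Phi_t\ge c\,\big[|\Delta Z|^2+(|Z|^2+|Z'|^2)|\Delta Y|^2\big]dt+dN_t\smallskip\\
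\qquad\quad-\,C\,\big[|\Delta Y||\Delta F|+(1+|F|+k+k')|\Delta Y|^2+r(k+k')\big]dt .
\end{array}
\end{equation}
Here $N$ is a martingale with $d\langle N\rangle\le C(|Z|^2+|Z'|^2)\,dt$, and $c,C$ depend only on $D,\gamma,T$.
\end{lemma}

\begin{proof}
We apply It\^o's formula. The second order terms are bounded below by Proposition \ref{phi}$(i)$, applied to each pair of columns of $Z$ and $Z'$. The terms containing $k$ and $k'$ are bounded by Proposition \ref{phi}$(ii)$. By (\ref{phi0}), the remaining drift satisfies
$$
\big|\partial_t\Phi-\langle\nabla_y\Phi,F\rangle-\langle\nabla_{y'}\Phi,F'\rangle\big|\le C|\Delta Y||\Delta F|+C(1+|F|)|\Delta Y|^2 .
$$
The bound on $\langle N\rangle$ holds because the gradient of $\Phi$ is bounded.
\end{proof}

\subsection{A convergence result}

\begin{lemma}\label{closure}
Let $(Y^n,Z^n,F^n,k^n)$ be $r_n$-solutions with $r_n\to0$ and $Y^n_T=\xi$. Suppose that
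$$\sup_t\E|Y^n_t-Y^m_t|^2+\|Z^n-Z^m\|_{\HH}^2\to0\qquad\text{as }n,m\to\infty,$$
and let $(Y,Z)$ be the limit. Suppose also that $F^n\to f(\cdot,Y,Z)$ in $L^1(d\PP\otimes dt)$ and that $(k^n)$ is uniformly integrable. Then (\ref{rbsde}) has a solution.
\end{lemma}

\begin{proof}
By the Dunford--Pettis theorem, a subsequence of $(k^n)$ converges weakly in $L^1(d\PP\otimes dt)$ to a progressive process $k\ge0$. Let $\phi$ be continuous on $[0,T]\times D_{r_0}$. The sequence $\phi(\cdot,Y^n)$ is bounded and converges in measure to $\phi(\cdot,Y)$. Uniform integrability then gives
$$k^n\phi(\cdot,Y^n)\rightharpoonup k\,\phi(\cdot,Y)\qquad\text{weakly in }L^1 .$$

Take first $\phi(t,y)=\gamma(t,\pi y)$. For each $t$ we may pass to the weak limit in $L^1(\Omega)$ in the equation on $[t,T]$. Since $Y_t\in\overline D$, this yields (\ref{rbsde}) with $\ell_t=\int_0^tk_s\,ds$. The right-hand side of (\ref{rbsde}) is continuous in $t$, so $Y$ has a continuous adapted version with values in $\overline D$.

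Take next $\phi(t,y)=\dist(y,\R^d\setminus D)$. Then $k^n\phi(\cdot,Y^n)=0$, hence $k\,\phi(\cdot,Y)=0$. So $\ell$ increases only when $Y\in\partial D$.
\end{proof}

\end{document}
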